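\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}

\title{A short proof of a coarse Erd\H{o}s-P\'osa theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cycles in a graph form an \emph{induced packing} if no two of them share a vertex or are joined by an edge.
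Ahn, Gollin, Huynh, and Kwon proved that if a graph has no induced packing of~$k$ cycles of length at least~$\ell$, then all such cycles can be hit by $\Oh(\ell k\log k)$ balls of radius~$1$, and also by $\Oh(k\log k)$ balls of radius~$\ell$.
We give a short, self-contained proof of this theorem, including its algorithmic part.
The proof eliminates~$\ell$ by turning the long cycles into the non-monochromatic cycles of an edge-colouring.

At no extra cost, it lowers the number of balls of radius~$1$ to the optimal $\Oh(k\ell+k\log k)$, and gives the bound $\Oh(k\log k)$ for cycles meeting a prescribed vertex set.
Both bounds were conjectured by Ahn et al.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and P\'osa~\cite{EP} showed that in a graph without~$k$ vertex-disjoint cycles, $\Oh(k\log k)$ vertices suffice to hit every cycle.
One may ask for more, namely for an \emph{induced packing}: cycles which are pairwise vertex-disjoint and non-adjacent.
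Complete graphs show that we must then hit the cycles with balls rather than with vertices.
We write $B_G(X,d)$ for the set of vertices within distance~$d$ of a set~$X$ in a graph~$G$, and call a cycle with at least~$\ell$ edges an \emph{$\ell$-cycle}.
The subject of this paper is the main theorem of Ahn, Gollin, Huynh, and Kwon~\cite{AGHK}.

\begin{theorem}[Ahn et al.~\cite{AGHK}]\label{thm:source}
For some functions $f(k,\ell)=\Oh(\ell k\log k)$ and $g(k)=\Oh(k\log k)$, the following holds.
Given a graph~$G$ and integers $k\geq1$ and $\ell\geq3$, one can compute in time $\abs{V(G)}^{\Oh(\ell)}$ either an induced packing of~$k$ $\ell$-cycles, or sets $X_1,X_2\subseteq V(G)$ of sizes at most $f(k,\ell)$ and $g(k)$, respectively, such that every $\ell$-cycle meets both $B_G(X_1,1)$ and $B_G(X_2,\ell)$.
\end{theorem}

The proof in~\cite{AGHK} builds an ear-decomposition from three kinds of ears, chosen according to priority rules.
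It locates all chords of the decomposition by a case analysis, and treats two types of exceptional ears with two auxiliary forests, before applying a theorem of Simonovits~\cite{Sim}.

Several related theorems have appeared since.
Dujmovi\'c et al.~\cite{DJMM}, Chudnovsky et al.~\cite{CDJ}, and Albrechtsen et al.~\cite{ABBD} pack cycles, long cycles, and fat cycles, respectively, at any prescribed distance, but hit them with larger balls.
Czy\.zewska et al.~\cite{CMPRR} obtain $\Oh(\ell k\log k)$ balls of radius~$1$ for \emph{induced} $\ell$-cycles, which gives another proof of the case $\ell=3$.
Ahn and Kwon~\cite{AK} obtain $\Oh(\ell k^{13}+\ell^3k^2)$ balls of radius~$1$ for $\ell$-cycles meeting a prescribed set of vertices.

We give a short proof of Theorem~\ref{thm:source}, in the following stronger form.

\begin{restatable}{theorem}{thmlong}\label{thm:long}
For some function $h(k)=\Oh(k\log k)$, the following holds.
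Given a graph~$G$ and integers $k\geq1$ and $\ell\geq3$, one can compute in time $2^{\Oh(\ell)}\abs{V(G)}^{\Oh(1)}$ either an induced packing of~$k$ $\ell$-cycles, or sets $X_1,X_2\subseteq V(G)$ with
\[
    \abs{X_1}\leq h(k)+2\ell(k-1)\qquad\text{and}\qquad\abs{X_2}\leq h(k)+k-1
\]
such that every $\ell$-cycle meets both $B_G(X_1,1)$ and $B_G(X_2,\ell)$.
\end{restatable}

The bound $\abs{X_1}=\Oh(k\ell+k\log k)$ confirms~\cite[Conjecture~8.1]{AGHK}.
As observed there, it is optimal up to a constant factor.

We derive Theorem~\ref{thm:long} from a statement in which lengths play no role.
Edge-colourings in this paper are arbitrary: they need not be proper and may use any number of colours.
A cycle is \emph{mixed} if it is not monochromatic.

\begin{restatable}{theorem}{thmmixed}\label{thm:mixed}
For some function $h(k)=\Oh(k\log k)$, the following holds.
Given an edge-coloured graph~$G$ and an integer $k\geq1$, one can compute in polynomial time either an induced packing of~$k$ mixed cycles, or a set $X\subseteq V(G)$ with $\abs{X}\leq h(k)$ such that every mixed cycle meets $B_G(X,1)$.
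\end{restatable}

For $S\subseteq V(G)$, give each edge with an end in~$S$ a colour of its own, and give all remaining edges one further colour.
The mixed cycles are then exactly the \emph{$S$-cycles}, that is, the cycles meeting~$S$.
Hence Theorem~\ref{thm:mixed} also confirms~\cite[Conjecture~8.2]{AGHK}.

\begin{corollary}\label{cor:S}
Given a graph~$G$, a set $S\subseteq V(G)$, and an integer $k\geq1$, one can compute in polynomial time either an induced packing of~$k$ $S$-cycles, or a set~$X$ of $\Oh(k\log k)$ vertices such that every $S$-cycle meets $B_G(X,1)$.
\end{corollary}

Let us outline the proof, starting with what is borrowed.
Following Simonovits~\cite{Sim}, we grow a subgraph all of whose cycles are of the desired kind.
Following~\cite{AGHK}, each step adds as little as possible, and later steps avoid the neighbours of the vertices near which it branches.
Our invariant~\ref{c:free} in Section~\ref{sec:frames} is a weak form of one used by Czy\.zewska et al.~\cite{CMPRR}, from whom we also take the word ``guarded''.
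Discarding the cycles of length between~$\ell$ and about~$2\ell$ at the outset is standard, and so is exploiting the resulting gap in the cycle lengths; see~\cite{FH,MNSW,BHJ,AGHK}.

The simplification comes from three changes.
First, the gap in the cycle lengths yields an edge-colouring whose mixed cycles are the $\ell$-cycles, so that~$\ell$ disappears from the main argument.
Second, a step only has to increase the number of edges minus the number of vertices.
Thus there are no types of ears and no priorities, and a single exchange argument controls every step.
Third, we never locate the chords.
It is enough that each step creates boundedly many, because the greedy algorithm for packing cycles tolerates them.

Section~\ref{sec:prelim} fixes notation and describes this greedy algorithm, and Section~\ref{sec:frames} contains the growing step.
Theorems~\ref{thm:mixed} and~\ref{thm:long} are proved in Sections~\ref{sec:mixed} and~\ref{sec:long}, and Section~\ref{sec:discussion} raises two questions.

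\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms have base~$2$.
A \emph{branch vertex} is a vertex of degree at least~$3$.
For a subgraph~$H$ of a graph, an \emph{$H$-path} is a path of positive length which has both ends in~$H$, but has no edge and no internal vertex in~$H$.
The \emph{excess} of a graph~$G$ is
\[
    \ex(G)\coloneqq\abs{E(G)}-\abs{V(G)}=\frac12\sum_{v\in V(G)}(\deg_G(v)-2).
\]
The \emph{cycle rank} of~$G$ is its excess plus its number of components.
This is the least number of edges whose deletion leaves a forest.

The first lemma is a variant of the well-known bound on the girth of sparse graphs; see for instance~\cite{BS}.

\begin{lemma}\label{lem:girth}
Let~$a$ be a positive integer, let~$F$ be a graph, and let~$Y$ be a set containing all branch vertices of~$F$.
If $a\cdot\ex(F)>\abs{Y\cap V(F)}$, then one can find in polynomial time a cycle of~$F$ with at most $2a\log(2\abs{Y})$ vertices in~$Y$.
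\end{lemma}

\begin{proof}
As long as possible, delete from~$F$ a vertex of degree at most~$1$, a component which is a cycle, or the vertices of a path which consists of degree-$2$ vertices and has at least~$a$ vertices in~$Y$.
The first two operations do not lower the excess and the third lowers it by at most~$1$, so all three preserve the assumed inequality.
The final graph is therefore non-null.
It is a subdivision of a multigraph~$M$ of minimum degree at least~$3$, where $V(M)\subseteq Y$ and each edge of~$M$ is subdivided by fewer than~$a$ vertices of~$Y$.

Let~$p$ be the length of a shortest cycle of~$M$.
A breadth-first search to depth $\lfloor(p-1)/2\rfloor$ reaches at least $2^{p/2-1}$ vertices of~$M$, so $p\leq2\log(2\abs{Y})$.
The corresponding cycle of~$F$ has at most~$ap$ vertices in~$Y$.
\end{proof}

Applying this repeatedly gives an induced packing.

\begin{lemma}\label{lem:packing}
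For every positive integer~$c$, there is a function $s(k)=\Oh(k\log k)$ with the following property.
Let~$J$ be a graph with maximum degree at most~$c$ and at most $c\cdot s(k)$ branch vertices, and let~$H$ be a subgraph of~$J$ with excess~$s(k)$.
Then one can find in polynomial time~$k$ cycles of~$H$ which form an induced packing in~$J$.
\end{lemma}

\begin{proof}
Let $s(k)$ be the least positive integer~$m$ with $m\geq8c^3k\log(2cm)$.
For this~$m$, let $L\coloneqq4c\log(2cm)$.
Let~$Y$ be the set of branch vertices of~$J$, and start with $F\coloneqq H$.
Whenever $\ex(F)>m/2$, Lemma~\ref{lem:girth} with $a=2c$ gives a cycle~$C$ of~$F$ with at most~$L$ vertices in~$Y$.
We select~$C$ and delete the vertices of $B_J(V(C),1)$ from~$F$.
The selected cycles form an induced packing in~$J$.

The vertices of $V(C)\setminus Y$ have degree~$2$ in~$J$.
Hence every deleted edge outside~$C$ is incident with a $J$-neighbour of a vertex in $V(C)\cap Y$, and there are at most~$c^2L$ such edges.
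Since $\ex(C)=0$, each round lowers $\ex(F)$ by at most $c^2L\leq m/(2k)$.
So we can perform~$k$ rounds.
\end{proof}

\section{Guarded frames}\label{sec:frames}

Let~$G$ be an edge-coloured graph, let~$H$ be a subgraph of~$G$, and let $Y\subseteq V(H)$.
A vertex of~$G$ is \emph{free} for $(H,Y)$ if it lies outside $V(H)\cup B_G(Y,1)$.
We call $(H,Y)$ a \emph{guarded frame} if
\begin{enumerate}[label=(\Alph*)]
    \item\label{c:frame} $H$ has no vertex of degree less than~$2$ and no monochromatic cycle,
    \item\label{c:sparse} $G[V(H)]$ has maximum degree at most~$84$, all its branch vertices lie in~$Y$, and $\abs{Y}\leq84\ex(H)$, and
    \item\label{c:free} every free vertex has at most five neighbours in~$V(H)$.
\end{enumerate}
Let $G_{H,Y}$ be the subgraph of~$G$ induced by $V(H)$ together with the free vertices.
An \emph{extension} of $(H,Y)$ is a graph~$H'$ with $H\subseteq H'\subseteq G_{H,Y}$ and $\ex(H')>\ex(H)$ which has no monochromatic cycle.

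\begin{proposition}\label{prop:grow}
Given a guarded frame $(H,Y)$ and an extension of it, one can find in polynomial time a guarded frame $(H',Y')$ with $\ex(H')=\ex(H)+1$.
\end{proposition}

\begin{proof}
Let~$H'$ be an extension minimising $\abs{V(H')}+\abs{E(H')}$; we address the running time at the end.
Call a vertex of~$H'$ \emph{old} if it belongs to~$H$, and \emph{new} otherwise.
We have $\ex(H')=\ex(H)+1$, as otherwise we could delete an edge outside~$H$.
No new vertex has degree at most~$1$ in~$H'$, as otherwise we could delete it.
Thus~$H'$ satisfies~\ref{c:frame}, and all terms in the identity
\begin{equation}\label{eq:degrees}
    \sum_{v\text{ old}}(\deg_{H'}(v)-\deg_H(v))+\sum_{v\text{ new}}(\deg_{H'}(v)-2)=2
\end{equation}
are non-negative.

Let~$R$ be the set of vertices whose term is positive.
Then $\abs{R}\leq2$, and at most $2+2\abs{R}\leq6$ edges of $E(H')\setminus E(H)$ have an end in~$R$.
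Every end of an edge of $E(H')\setminus E(H)$ either lies in~$R$ or is a new vertex of degree~$2$ in~$H'$.
Hence the set~$Z$ of new vertices in $B_{H'}(R,2)$ has size at most $2+6+6=14$.
Call the new vertices outside~$Z$ \emph{plain}.
If~$u$ is plain, then $B_{H'}(u,2)$ avoids~$R$, so it consists of at most five vertices, all of which are new and have degree~$2$ in~$H'$.

\begin{claim}\label{clm:exchange}
Let~$Q$ be an $H'$-path in $G_{H,Y}$ of length $q\leq2$ with ends~$u$ and~$v$.
If~$u$ is plain, then $\dist_{H'}(u,v)\leq q$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $\dist_{H'}(u,v)>q$.
A monochromatic cycle of $H'\cup Q$ consists of~$Q$ and a path of~$H'$ from~$u$ to~$v$ of the same colour.
Since each colour forms a forest in~$H'$, there is at most one such cycle.
Choose a path $uu_1\cdots u_q$ in~$H'$, running along this cycle if it exists.
The vertices $u_1,\ldots,u_q$ are new and differ from~$v$, and so have degree~$2$ in $H'\cup Q$.
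Deleting them from $H'\cup Q$ leaves a graph which contains~$H$ and has no monochromatic cycle.
We have added $q-1$ vertices and~$q$ edges to~$H'$, and removed~$q$ vertices and $q+1$ edges.
The result is therefore a smaller extension, a contradiction.
\end{proof}

Let~$Y'$ consist of~$Y$, of~$Z$, and of all old vertices with a $G$-neighbour in~$Z$.
Every new vertex is free for $(H,Y)$, so in~$G$ it has at most five old neighbours, none of which is in~$Y$.
In particular, $\abs{Y'}\leq\abs{Y}+6\abs{Z}\leq84\ex(H')$.

To finish the proof of~\ref{c:sparse}, we bound the degrees in $G[V(H')]$.
\begin{itemize}
    \item By Claim~\ref{clm:exchange} with $q=1$, every edge at a plain vertex belongs to~$H'$.
    So a plain vertex has exactly two neighbours, and both are new.
    \item A vertex of~$Z$ has at most five old neighbours and at most~$13$ neighbours in~$Z$.
    It is joined to its plain neighbours by edges of~$H'$, so it has at most four of them by~\eqref{eq:degrees}.
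    Its degree is at most~$22$.
    \item An old vertex with no neighbour in~$Z$ has the same degree as in $G[V(H)]$.
    Any other old vertex lies in $Y'\setminus Y$, and so has degree at most $2+14$.
\end{itemize}

For~\ref{c:free}, let~$w$ be free for $(H',Y')$, and hence also for $(H,Y)$.
We may assume that~$w$ has a new neighbour~$u$, since $(H,Y)$ satisfies~\ref{c:free}.
As $Z\subseteq Y'$, the vertex~$u$ is plain.
By Claim~\ref{clm:exchange} with $q=2$, all neighbours of~$w$ in $V(H')$ lie in $B_{H'}(u,2)$, which has at most five vertices.
Thus $(H',Y')$ is a guarded frame.

Finally, we used the minimality of~$H'$ only against three kinds of modification: deleting an edge, deleting a vertex, and adding a path of length at most~$2$ while deleting at most two vertices.
There are polynomially many such modifications.
Starting from the given extension, the algorithm applies them as long as one of them yields a smaller extension, which happens at most $\abs{V(G)}+\abs{E(G)}$ times.
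\end{proof}

\section{A proof of Theorem~\ref{thm:mixed}}\label{sec:mixed}

\thmmixed*

When a guarded frame cannot be extended, the next lemma supplies the hitting set.

\begin{lemma}\label{lem:cover}
Let~$G$ be an edge-coloured graph and let~$T$ be a maximal subgraph of~$G$ with no monochromatic cycle.
If~$T$ has cycle rank~$r$, then one can find in polynomial time a set of at most~$r$ vertices which meets every mixed cycle of~$G$.
\end{lemma}

\begin{proof}
For each colour, the edges of~$T$ of that colour, with their ends, form a forest; call its components \emph{pieces}.
By maximality, $T$ is spanning, and the two ends of each edge of~$G$ lie in a common piece of the colour of that edge.

Let~$I$ be the bipartite graph which joins each vertex of~$G$ to the pieces containing it.
It arises from~$T$ by replacing the $p-1$ edges of each $p$-vertex piece by a star with~$p$ edges and a new centre.
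This changes neither the excess nor the number of components, so~$I$ becomes a forest after deleting some~$r$ edges.
Let~$X$ be the set of their ends in~$V(G)$.
Then $I-X$ is a forest.

Suppose that $G-X$ has a mixed cycle, and let $v_1,\ldots,v_n$ be the vertices at which its colour changes, in cyclic order and with indices modulo~$n$.
The segment from~$v_i$ to~$v_{i+1}$ is monochromatic, so its vertices lie in one piece~$K_i$ of its colour.
The vertices~$v_i$ are distinct and $K_{i-1}\neq K_i$ for all~$i$.
Hence $v_1K_1v_2K_2\cdots v_nK_nv_1$ is a closed walk in the forest $I-X$ which repeats no edge, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let~$s$ be given by Lemma~\ref{lem:packing} for $c=84$, and let $h(k)\coloneqq85s(k)+k$.
We maintain a guarded frame $(H,Y)$, where initially~$H$ is the null graph and~$Y$ is empty.
If $\ex(H)$ reaches~$s(k)$, then by~\ref{c:sparse} we can apply Lemma~\ref{lem:packing} with $J=G[V(H)]$.
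The resulting~$k$ cycles form an induced packing in~$G$, and they are mixed by~\ref{c:frame}.

So suppose that $\ex(H)<s(k)$.
Greedily enlarge~$H$ to a maximal subgraph~$T$ of $G_{H,Y}$ with no monochromatic cycle.
Let~$t$ be the number of components of~$T$ which contain a cycle, and let~$T'$ be their union.
By~\ref{c:frame}, we have $H\subseteq T'$.

If $t\geq k$, take one cycle from each of~$k$ of these components.
These cycles are mixed.
They form an induced packing in~$G$, because $G_{H,Y}$ is an induced subgraph and an edge between two components of~$T$ could have been added to~$T$.
We may thus assume that $t<k$.

If $\ex(T')>\ex(H)$, then~$T'$ is an extension.
We replace $(H,Y)$ by the guarded frame from Proposition~\ref{prop:grow} and repeat.
This happens at most $\abs{E(G)}$ times.

Otherwise, $T$ has cycle rank $\ex(T')+t\leq\ex(H)+k-1$.
Lemma~\ref{lem:cover} gives a set~$X'$ of at most this size which meets every mixed cycle of $G_{H,Y}$.
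Every cycle of~$G$ which is not contained in $G_{H,Y}$ meets $B_G(Y,1)$.
So we return $X\coloneqq X'\cup Y$, which has size at most $85\ex(H)+k-1\leq h(k)$.
\end{proof}

For $k=1$, the first round returns either a mixed cycle or the empty set, so one may take $h(1)=0$.

\section{A proof of Theorem~\ref{thm:long}}\label{sec:long}

\thmlong*

It remains to encode length by colours.

\begin{lemma}\label{lem:colouring}
Let $\ell\geq3$, and let~$G$ be a graph in which every $\ell$-cycle has length at least~$2\ell$.
Then one can find in polynomial time an edge-colouring of~$G$ whose mixed cycles are exactly the $\ell$-cycles.
\end{lemma}

\begin{proof}
Call a cycle \emph{short} if its length is less than~$\ell$.
For edges~$e$ and~$e'$, write $e\sim e'$ if they are equal or lie on a common short cycle.
If two short cycles share an edge, then their union is $2$-connected and has fewer than~$2\ell$ vertices.
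Any two edges of this union lie on a common cycle of the union, and that cycle is short by our assumption.
Hence~$\sim$ is an equivalence relation, and we take its classes as the colours.
They can be computed in polynomial time, since~$\sim$ is generated by the pairs of edges $xy,yz$ with $\dist_{G-y}(x,z)\leq\ell-3$.

Every short cycle is monochromatic.
Suppose that some $\ell$-cycle is monochromatic too, and let~$C$ be a shortest one.
As~$C$ has length at least~$2\ell$, it has vertices~$u$ and~$v$ with $\dist_C(u,v)=\ell$.
An edge of~$C$ at~$u$ and an edge of~$C$ at~$v$ lie on a common short cycle.
So~$u$ and~$v$ are joined by a path of length less than~$\ell$ which has the colour of~$C$.
Cut this path at all its vertices on~$C$.
By the triangle inequality, one of the resulting subpaths, say~$Q$ with ends~$x$ and~$y$, has length less than $\dist_C(x,y)$.
It is not an edge of~$C$, so it is a $C$-path.
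Replace a shortest arc of~$C$ between~$x$ and~$y$ by~$Q$.
The new cycle is monochromatic and shorter than~$C$.
It retains at least half of the edges of~$C$, so it is an $\ell$-cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Greedily choose a maximal induced packing~$\mathcal{C}$ of cycles with lengths in $\{\ell,\ldots,2\ell-1\}$.
We may assume that $\abs{\mathcal{C}}\leq k-1$.
Let~$W_1$ be the set of all vertices of these cycles, and let~$W_2$ consist of one vertex from each of them.
Then $W_1\subseteq B_G(W_2,\ell-1)$, and so $B_G(W_1,1)\subseteq B_G(W_2,\ell)$.

By the maximality of~$\mathcal{C}$, Lemma~\ref{lem:colouring} applies to $G'\coloneqq G-B_G(W_1,1)$.
Apply Theorem~\ref{thm:mixed} to~$G'$ with the resulting colouring.
If it returns an induced packing of~$k$ mixed cycles, then these form an induced packing of~$k$ $\ell$-cycles in~$G$.
Otherwise, it returns a set~$X$ of size at most~$h(k)$ such that every $\ell$-cycle of~$G'$ meets $B_{G'}(X,1)$.
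Then $X_1\coloneqq X\cup W_1$ and $X_2\coloneqq X\cup W_2$ are as required.

Everything except the choice of~$\mathcal{C}$ takes polynomial time.
Exhaustive search finds~$\mathcal{C}$ in time $\abs{V(G)}^{\Oh(\ell)}$, which already proves Theorem~\ref{thm:source}.
For the better running time, we use instead the algorithm of Alon, Yuster, and Zwick~\cite{AYZ}, which finds a cycle of a given length~$p$ in an $n$-vertex graph, or reports that none exists, in deterministic time $2^{\Oh(p)}n^{\Oh(1)}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have not tried to optimise constants.
Counting the chords instead of locating them has a price here: the absolute constant hidden in~$h(k)$ is much larger than the one obtained in~\cite{AGHK}.

Long cycles and $S$-cycles are encoded by different colourings, and we do not see how to encode both constraints at once.
A positive answer to the next question would unify Theorem~\ref{thm:long} and Corollary~\ref{cor:S}, and sharpen the theorem of Ahn and Kwon~\cite{AK}.

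\begin{question}
If a graph has no induced packing of~$k$ $S$-cycles of length at least~$\ell$, can all such cycles be hit by $\Oh(k\ell+k\log k)$ balls of radius~$1$?
\end{question}

One may also ask for a version of Theorem~\ref{thm:mixed} for larger distances.
Through Lemma~\ref{lem:colouring}, it would improve the bound $\Oh(\ell k\log k)$ of Chudnovsky et al.~\cite{CDJ} to $\Oh(k\ell+k\log k)$.

\begin{question}
If an edge-coloured graph has no~$k$ mixed cycles at pairwise distance more than~$d$, can all mixed cycles be hit by $\Oh(k\log k)$ balls of radius~$\Oh(d)$?
\end{question}

\end{document}
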